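\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{url}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\Mf}{M^{\mathrm{fin}}}
\let\sm=\setminus
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{obs}[theorem]{Observation}

\begin{document}

\title{On ubiquity problems in infinite matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every tame nearly finitary matroid is $k$-nearly finitary for some~$k$, which extends Halin's theorem on disjoint rays to all tame matroids.
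For thin sums matroids over an infinite field, we show that the same conclusion is guaranteed precisely when the number of coordinates is less than the bounding number~$\fb$.
We also construct a binary thin sums matroid that is not tame.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Halin~\cite{Halin65} proved that the ray is \emph{ubiquitous}: a graph with $n$ disjoint rays for every $n\in\N$ has infinitely many disjoint rays.
Aigner-Horev, Carmesin and Fr\"ohlich~\cite{ACFinter} observed that this has a counterpart for infinite matroids.
Call a subset of a matroid a \emph{forest} if it contains no finite circuit, and define its \emph{nullity} as the number of elements that must be deleted to make it independent.
The matroid is \emph{nearly finitary} if all its forests have finite nullity, and \emph{$k$-nearly finitary} if they all have nullity at most~$k$.
Nearly finitary matroids were introduced in~\cite{ACFunion} as a class for which the matroid union theorem holds.

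We say that a matroid has the \emph{Halin property} if it has a forest of infinite nullity whenever it has forests of arbitrarily large nullity.
For the matroid whose circuits are the cycles and double rays of a connected locally finite graph, this property is Halin's theorem for that graph.
The following problem asks whether all matroids have it.

\begin{problem}[{\cite[Section 5]{ACFinter}}]\label{prob:Halin}
    Is every nearly finitary matroid $k$-nearly finitary for some~$k$?
\end{problem}

The answer is positive for algebraic cycle matroids and for the topological cycle matroids of $2$-connected locally finite graphs~\cite{ACFinter}, for gammoids and transversal matroids~\cite{ALM}, and for cofinitary matroids~\cite{Cofin}.
Tam studied the problem in his thesis~\cite{TamThesis}, in particular for $\Psi$-matroids and for thin sums matroids, and later found a counterexample to the unrestricted statement~\cite{Tam24}.

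To our knowledge, this left the problem open for the two main classes of the theory.
The first is that of the \emph{tame} matroids, in which all intersections of a circuit with a cocircuit are finite~\cite{BCwild}.
It is closed under duality and minors and contains all finitary matroids, all cofinitary matroids and the $\Psi$-matroids of locally finite graphs~\cite{BCgames}.
Our main result settles Problem~\ref{prob:Halin} for this class, for ground sets of any cardinality.

\begin{theorem}\label{thm:tame}
    Every tame nearly finitary matroid is $k$-nearly finitary for some $k\in\N$.
\end{theorem}

The second class is that of the thin sums matroids~\cite{BD}, which extend linear representability to matroids with infinite circuits.
(Section~\ref{sec:prelims} contains the definition.)

\begin{problem}[{cf.\ \cite[Chapter 6]{TamThesis}}]\label{prob:thin}
    Does every thin sums matroid have the Halin property?
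\end{problem}

We answer this in the negative and determine how many coordinates a counterexample needs.
Recall that the \emph{bounding number} $\fb$ is the least size of a set of functions $\N\to\N$ that are not all eventually dominated by one function.
It satisfies $\aleph_1\leq\fb\leq 2^{\aleph_0}$.

\begin{theorem}\label{thm:thin}
    Let $\K$ be a field.
    \begin{enumerate}[label={\rm (\roman*)}]
        \item\label{itm:thin:1} Every thin sums matroid over~$\K$ with fewer than $\fb$ coordinates has the Halin property.
        \item\label{itm:thin:2} If $\K$ is infinite, then some countable thin sums matroid over~$\K$ with $\fb$ coordinates is nearly finitary but not $k$-nearly finitary for any $k\in\N$.
    \end{enumerate}
\end{theorem}

Our positive results use the strategy with which Hamann and Heuer~\cite{HH26} reduced ubiquity problems in digraphs to one-ended digraphs; for undirected graphs, compare~\cite{Ubiq1}.
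They show that larger and larger families of disjoint copies either yield an infinite family or concentrate in finitely many ends.
In the second case they thin out or shorten the copies until their union lies in a simpler digraph.
For us, a finite union of circuits takes the place of the finitely many ends, and shortening leads to a cofinitary restriction.
The recursion that proves Theorem~\ref{thm:tame} is modelled on the usual proof of Halin's theorem, with matroid intersection in place of Menger's theorem.

\medskip

Section~\ref{sec:prelims} fixes the terminology and lists the results that we quote.
Theorems~\ref{thm:tame} and~\ref{thm:thin} are proved in Sections~\ref{sec:tame} and~\ref{sec:thin}, respectively.
In Section~\ref{sec:finite} we turn to finite fields and show that binary thin sums matroids need not be tame, which answers~\cite[Problem 3.4]{OP}.

\section{Preliminaries}
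\label{sec:prelims}

We use the basic theory of infinite matroids as developed in~\cite{Axioms}, and we let $0\in\N$.

A \emph{matroid} $M$ on a set~$E$ is given by a non-empty set of \emph{independent} subsets of~$E$ that is closed under taking subsets and satisfies the following two axioms.
\begin{itemize}
    \item[(I3)] If $I$ is independent but not maximal and $B$ is a maximal independent set, then $I+b$ is independent for some $b\in B\sm I$.
    \item[(IM)] Every independent subset of a set $X\subseteq E$ extends to a maximal independent subset of~$X$.
\end{itemize}
A maximal independent subset of~$X$ is a \emph{base of~$X$}.
We write $\cl$ for the closure operator of~$M$.
An element $e$ lies outside $\cl(X)$ if and only if some cocircuit contains~$e$ and avoids~$X$.
A matroid is \emph{finitary} if its circuits are finite and \emph{cofinitary} if its cocircuits are finite.
Both properties pass to minors.

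All ranks take values in $\N\cup\{\infty\}$.
The \emph{corank} of a set~$X$ in~$M$ is the rank of~$M/X$.
The \emph{nullity} $\nu(X)$ is the size of $X\sm B$ for a base $B$ of~$X$.
It does not depend on~$B$, and it is monotone in~$X$.
If $S\subseteq X\cap\cl(X\sm S)$, then $\nu(X)\geq|S|$.

The forests of~$M$ are the independent sets of a finitary matroid~$\Mf$, whose circuits are the finite circuits of~$M$, see~\cite{ACFunion}.
Whatever a set spans in~$\Mf$, it also spans in~$M$.
In particular, a maximal forest in a set~$Y$ spans~$Y$.
Unless we name another matroid, all matroid terms refer to~$M$.

\begin{obs}\label{obs:forests}
    Let $M$ be a matroid on~$E$ and let $Y\subseteq E$.
    \begin{enumerate}[label={\rm (\roman*)}]
        \item\label{itm:forests:1} Every set of finite nullity contains a finite union of circuits of the same nullity.
        \item\label{itm:forests:2} If $F$ is a maximal forest in~$Y$ and $G\subseteq Y$ is a forest with $G\sm F$ finite, then some maximal forest in~$Y$ contains~$G$ and has nullity~$\nu(F)$.
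    \end{enumerate}
\end{obs}

\begin{proof}
    For~\ref{itm:forests:1}, take the fundamental circuits with respect to a base of the set.
    For~\ref{itm:forests:2}, let $x\in G\sm F$.
    The finite circuit in $F+x$ has an element $y\notin G$.
    Then $F+x-y$ is a maximal forest in~$Y$, and $\nu(F)+1=\nu(F+x)=\nu(F+x-y)+1$.
    So we can apply induction on $|G\sm F|$.
\end{proof}

Let $\K$ be a field, let $\Lambda$ be a set of \emph{coordinates} and let $f\colon E\to\K^\Lambda$.
A function $c\colon E\to\K$ is a \emph{thin dependence} of~$f$ if, for every $\lambda\in\Lambda$, only finitely many of the terms $c(e)f(e)(\lambda)$ are non-zero and their sum is~$0$.
Consider the sets that do not contain the support of any non-zero thin dependence.
If they are the independent sets of a matroid, then this is a \emph{thin sums matroid} over~$\K$.
A set $Y\subseteq E$ is \emph{thin} if for every $\lambda\in\Lambda$ there are only finitely many $e\in Y$ with $f(e)(\lambda)\neq0$.
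Note that finite unions of circuits are thin.

The next two theorems are needed only in Section~\ref{sec:thin}.

\begin{theorem}[Afzali and Bowler~\cite{AB}]\label{thm:AB}
    The restriction of a thin sums matroid to a thin set is cofinitary.
\end{theorem}

\begin{theorem}[Las Vergnas~\cite{LV}, Bean~\cite{Bean}]\label{thm:Bean}
    A matroid that is both finitary and cofinitary is a direct sum of finite matroids.
\end{theorem}

Finally, we need the augmenting paths behind Edmonds' matroid intersection theorem.
It is known that they also work in infinite matroids, compare the exchange chains of~\cite{ACFunion}.
We include the short reduction to the finite case.

\begin{lemma}\label{lem:augment}
    Let $M_1$ and $M_2$ be matroids on the same ground set, with closure operators $\cl_1$ and~$\cl_2$, and let $I$ be independent in both.
    Then one of the following holds:
    \begin{enumerate}[label={\rm (\roman*)}]
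        \item\label{itm:augment:1} there is a common independent set $I'$ with $|I'\sm I|=|I\sm I'|+1<\infty$;
        \item\label{itm:augment:2} the ground set is a disjoint union $P\cup Q$ with $P\subseteq\cl_1(I\cap P)$ and $Q\subseteq\cl_2(I\cap Q)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    For $x\in\cl_i(I)\sm I$, let $C_i(x)$ be the circuit of~$M_i$ in $I+x$.
    Define a digraph on the ground set with an edge from $x$ to each element of $C_1(x)-x$ and an edge from each element of $C_2(x)-x$ to~$x$.
    Let $P$ be the set of vertices that can be reached from the complement of $\cl_2(I)$, and let $Q$ be the set of the other vertices.
    If $P\subseteq\cl_1(I)$, then \ref{itm:augment:2} holds.

    Otherwise, let $T$ be the vertex set of a directed path that starts outside $\cl_2(I)$ and ends outside $\cl_1(I)$.
    This is an augmenting path for $I\cap T$ in the two finite matroids $(M_i/(I\sm T))|T$.
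    So they have a common independent set of size $|I\cap T|+1$, see~\cite[Section 41.2]{Schrijver}.
    Its union with $I\sm T$ satisfies~\ref{itm:augment:1}.
\end{proof}

\section{On the ubiquity for tame matroids}
\label{sec:tame}

The aim of this section is Theorem~\ref{thm:tame}.
Tameness will only be used in the last step, so for now let $M$ be an arbitrary matroid.
We say that $M$ \emph{concentrates} in a set~$Z$ if $Z$ is a forest of finite nullity, $Z$ is a finite union of circuits, and every forest that contains~$Z$ has nullity~$\nu(Z)$.
We first deal with matroids that do not concentrate.

\begin{proposition}\label{prop:spread}
    If $M$ does not concentrate in any set, then it has a forest of infinite nullity.
\end{proposition}

\begin{proof}
    Suppose that all forests have finite nullity.
    We construct forests $Z_0\subseteq Z_1\subseteq\ldots$ that are finite unions of circuits, starting with $Z_0:=\emptyset$.
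    As $M$ does not concentrate in~$Z_n$, there is a forest $F\supseteq Z_n$ with $\nu(F)>\nu(Z_n)$.
    By Observation~\ref{obs:forests}\,\ref{itm:forests:1}, we can add finitely many circuits in~$F$ to~$Z_n$ to obtain a forest $Z_{n+1}$ with $\nu(Z_{n+1})>\nu(Z_n)$.
    Then $\bigcup_{n\in\N}Z_n$ is a forest of infinite nullity, a contradiction.
\end{proof}

If $M$ concentrates in~$Z$, then $Z$ accounts for the whole difference between $M$ and~$\Mf$, in the following two senses.

\begin{lemma}\label{lem:concentrate}
    Assume that $M$ concentrates in~$Z$.
    \begin{enumerate}[label={\rm (\roman*)}]
        \item\label{itm:concentrate:1} We have $M/Z=\Mf/Z$.
        \item\label{itm:concentrate:2} If $X$ spans~$M$ and $Z\sm X$ is finite, then $X$ has corank at most $\nu(Z)$ in~$\Mf$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    If $I$ is independent in $M/Z$, then no circuit in $Z\cup I$ meets~$I$, so $Z\cup I$ is a forest.
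    Conversely, let $I$ be disjoint from~$Z$ and such that $Z\cup I$ is a forest.
    Extend a base of~$Z$ to a base of $Z\cup I$.
    Since $\nu(Z\cup I)=\nu(Z)<\infty$, this base contains~$I$.
    So $I$ is independent in~$M/Z$, which proves~\ref{itm:concentrate:1}.

    For~\ref{itm:concentrate:2}, extend $Z\cap X$ to a maximal forest $F_0$ in~$X$, and extend $F_0$ to a maximal forest $F$ of~$M$.
    The corank of~$X$ in~$\Mf$ is $|F\sm F_0|$.
    This is at most $\nu(F)$, because $F_0$ spans~$M$.
    As $Z\sm F$ is finite, Observation~\ref{obs:forests}\,\ref{itm:forests:2} gives a forest of nullity $\nu(F)$ that contains~$Z$.
    Hence $\nu(F)=\nu(Z)$.
\end{proof}

We will build a forest of infinite nullity from finite pieces.
A pair $(A,S)$ of finite sets is \emph{valid} if $M$ has a base $B$ such that $A\subseteq B$, $B\cap S=\emptyset$ and $B\cup S$ is a forest.
We call $B$ a \emph{witness} for $(A,S)$.
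(For cofinitary matroids, the sets $S$ that occur here are the subject of~\cite{Cofin}.)
The next lemma corresponds to rerouting finitely many rays onto a larger family of rays while keeping their initial segments.

\begin{lemma}\label{lem:extend}
    Assume that $M$ has forests of arbitrarily large nullity.
    If $(A,S)$ is valid, then so is $(A,S+s)$ for some $s\notin S$.
\end{lemma}

\begin{proof}
    Let $B$ be a witness for $(A,S)$, and set
    \[
        M_1:=(M/A)\sm S\qquad\text{and}\qquad M_2:=\Mf/(A\cup S).
    \]
    These matroids have the same ground set.
    The set $B\sm A$ is a base of~$M_1$ and is independent in~$M_2$.

    Let $F$ be a maximal forest of~$M$ with $\nu(F)>2|S|$.
    By Observation~\ref{obs:forests}\,\ref{itm:forests:2}, we can choose it such that $A\cup S\subseteq F$.
    Extend $A$ to a base $A\cup I$ of $F\sm S$, where $I\cap A=\emptyset$.
    Then $I$ is independent in both $M_1$ and~$M_2$.
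    Its corank in~$M_1$ is at most~$|S|$, since $F$ spans~$M$.
    Its corank in~$M_2$ is $\nu(F\sm S)\geq\nu(F)-|S|>|S|$.

    Replacing $I$ by a set $I'$ as in Lemma~\ref{lem:augment}\,\ref{itm:augment:1} lowers both coranks by one, so this can be done at most $|S|$ times.
    Thus, we arrive at a common independent set, again called~$I$, that does not span~$M_2$ and for which there are $P$ and~$Q$ as in Lemma~\ref{lem:augment}\,\ref{itm:augment:2}.

    We now combine the part of~$I$ in~$P$ with the part of~$B$ in~$Q$.
    In~$M_1$, extend $I\cap P$ to a base $I^*$ of $(I\cap P)\cup(B\cap Q)$.
    Then $\cl_1(I^*)$ contains $P$ and $B\cap Q$, and hence $B\sm A$.
    So $B^*:=A\cup I^*$ is a base of~$M$ that avoids~$S$.

    In~$M_2$, the set $B\cap Q$ is an independent subset of $\cl_2(I\cap Q)$, and $I\cap P$ remains independent when we contract $\cl_2(I\cap Q)$.
    So $I^*$ is independent in~$M_2$.
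    It does not span~$M_2$, because $I^*\subseteq\cl_2(I)$.
    Therefore, $B^*\cup S$ is a forest but not a maximal one.
    If $s$ is an element that can be added to it, then $B^*$ is a witness for $(A,S+s)$.
\end{proof}

With this, we are ready to prove our main result.

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
    Suppose that $M$ is tame and nearly finitary but has forests of arbitrarily large nullity.
    By Proposition~\ref{prop:spread}, it concentrates in some set~$Z$.
    Set $d:=\nu(Z)$.
    Starting with $A_0=S_0=\emptyset$, we construct valid pairs $(A_n,S_n)$, pairwise disjoint finite sets $Z_n\subseteq Z$ and sets $T_n$ of size at most~$d$ such that, for all $n\geq1$, we have $A_{n-1}\subseteq A_n$, $S_{n-1}\subsetneq S_n$ and
    \begin{equation}\label{eq:linked}
        S_n\subseteq\cl(A_n\cup Z_n\cup T_n).
    \end{equation}

    In step~$n$, Lemma~\ref{lem:extend} gives a valid pair $(A_{n-1},S_n)$ with $S_{n-1}\subsetneq S_n$.
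    Let $B$ be a witness for it, and set $Z':=Z\sm(Z_1\cup\ldots\cup Z_{n-1})$.
    By Lemma~\ref{lem:concentrate}\,\ref{itm:concentrate:2}, the set $B\cup Z'$ has corank at most~$d$ in~$\Mf$.
    So there is a set $T_n$ of at most $d$ elements such that $B\cup Z'\cup T_n$ spans~$\Mf$.
    As $\Mf$ is finitary and $S_n$ is finite, there are finite sets $A_n$ and~$Z_n$ with $A_{n-1}\subseteq A_n\subseteq B$ and $Z_n\subseteq Z'$ that satisfy~\eqref{eq:linked}.
    The base $B$ is also a witness for $(A_n,S_n)$, which completes the step.

    Set $A:=\bigcup_{n\in\N}A_n$ and $S:=\bigcup_{n\in\N}S_n$.
    These sets are disjoint, $S$ is infinite, and $A\cup S$ is a forest, being the union of a chain of forests.
    Since $\nu(A\cup S)$ is finite, $S$ has infinite rank in~$M/A$.
    Let $s_0,\ldots,s_d$ be distinct elements of~$S$ that form an independent set in~$M/A$.
    For every $i\leq d$, there is a cocircuit $D_i$ of~$M$ that contains~$s_i$ and avoids both $A$ and all $s_j$ with $j\neq i$.

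    As $M$ is tame and $Z$ is a finite union of circuits, $D_0\cup\ldots\cup D_d$ contains only finitely many elements of~$Z$.
    So we can choose $n$ such that $s_0,\ldots,s_d\in S_n$ and no $D_i$ meets~$Z_n$.
    Then the cocircuits $D_i$ show that $\{s_0,\ldots,s_d\}$ is independent in $M/(A_n\cup Z_n)$.
    By~\eqref{eq:linked}, it is spanned in that matroid by at most $d$ elements.
    This contradiction proves the theorem.
\end{proof}

\section{On the ubiquity for thin sums matroids}
\label{sec:thin}

Here we prove Theorem~\ref{thm:thin}.
For its first part, we shorten forests of large nullity until their union is thin.
The following lemma shows that, in the presence of concentration, shortening does not cost any nullity.

\begin{lemma}\label{lem:shorten}
    Let $M$ be a nearly finitary matroid that concentrates in~$Z$.
    Let $Y\supseteq Z$ be such that $M|Y$ is cofinitary and $Y$ contains a forest of nullity at least~$n$.
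    Then there is a countable set $L\subseteq Y\sm Z$ such that, for every cofinite subset $L'$ of~$L$, the set $Z\cup L'$ contains a forest of nullity at least~$n$.
\end{lemma}

\begin{proof}
    Let $F\subseteq Y$ be a forest and let $S\subseteq F$ be a set of size~$n$ with $S\subseteq\cl(F\sm S)$.
    Extend $Z$ to a maximal forest $P$ in~$Y$, and let $B$ be a base of~$P$.
    Then $B$ is a base of~$Y$, and $P\sm B$ is finite.
    Choose a countable set $Q\subseteq Y$ that contains $S\cup(P\sm B)$ and is closed under the following two operations: for $e\in Q\sm P$ add the finite circuit in $P+e$, and for $e\in Q\cap B$ add the fundamental cocircuit of~$e$ with respect to~$B$ in~$M|Y$.
    This is possible as all the added sets are finite.
    Set
    \[
        L:=Q\sm Z\qquad\text{and}\qquad G:=(F\cap Q)\cup(Z\sm Q)\subseteq Z\cup L.
    \]

    We claim that $G$ is a forest of nullity at least~$n$.
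    By the first operation, $P\cap Q$ spans~$Q$ in~$\Mf$.
    So the subset $Z\sm Q$ of~$P$ is independent in $\Mf/Q$, and $G$ is a forest.
    By the second operation, the fundamental circuit with respect to~$B$ of an element of $Y\sm(Q\cup B)$ avoids~$Q$.
    Hence $Y\sm Q\subseteq\cl(P\sm Q)$.
    For $P':=P\sm(Q\cup Z)$ this gives
    \[
        S\subseteq\cl(F\sm S)\subseteq\cl\big((G\sm S)\cup P'\big).
    \]
    By Lemma~\ref{lem:concentrate}\,\ref{itm:concentrate:1}, the set $P\sm Z$ is independent in~$M/Z$.
    As $P\cap Q$ spans~$Q$, it follows that $P'$ is independent in $M/(Z\cup Q)$.
    So no circuit in $G\cup P'$ meets~$P'$.
    Thus $S\subseteq\cl(G\sm S)$, which proves the claim.

    Now extend $G$ to a maximal forest $J$ in $Z\cup L$, and let $L'\subseteq L$ be cofinite.
    The matroid $(M/Z)|L$ is finitary by Lemma~\ref{lem:concentrate}\,\ref{itm:concentrate:1}, and it is cofinitary as a minor of~$M|Y$.
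    By Theorem~\ref{thm:Bean}, we can shrink $L'$ so that $T:=L\sm L'$ is a finite direct summand of it.
    Extend $J\sm T$ to a maximal forest $I$ in $Z\cup L'$, and let $T_0$ be a base of~$T$ in~$M/Z$.
    Then $T_0$ is also a base of~$T$ in $M/(Z\cup L')=\Mf/(Z\cup L')$.
    So $I\cup T_0$ is a maximal forest in $Z\cup L$ of nullity~$\nu(I)$.
    It contains all but finitely many elements of the maximal forest~$J$.
    Hence $\nu(I)=\nu(J)\geq n$ by Observation~\ref{obs:forests}\,\ref{itm:forests:2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}\,\ref{itm:thin:1}]
    Let $M$ be the thin sums matroid of $f\colon E\to\K^\Lambda$, where $|\Lambda|<\fb$.
    Suppose that $M$ is nearly finitary but has forests of arbitrarily large nullity.
    By Proposition~\ref{prop:spread}, it concentrates in some set~$Z$.
    By Observation~\ref{obs:forests}\,\ref{itm:forests:1}, there is for every $n\in\N$ a finite union of circuits $Y_n\supseteq Z$ that contains a forest of nullity at least~$n$.
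    As $Y_n$ is thin, $M|Y_n$ is cofinitary by Theorem~\ref{thm:AB}.
    Let $L_n$ be the set that Lemma~\ref{lem:shorten} gives for~$Y_n$, and list its elements without repetition as $e^n_0,e^n_1,\ldots$.

    For $\lambda\in\Lambda$ and $n\in\N$, choose $g_\lambda(n)$ such that $f(e^n_i)(\lambda)=0$ for all $i\geq g_\lambda(n)$.
    Since $|\Lambda|<\fb$, some function $g$ eventually dominates every~$g_\lambda$.
    Then
    \[
        U:=Z\cup\{e^n_i\mid n\in\N,\ i\geq g(n)\}
    \]
    is thin.
    So $M|U$ is cofinitary and hence tame.
    It is nearly finitary, and by the choice of the sets~$L_n$ it has forests of arbitrarily large nullity.
    This contradicts Theorem~\ref{thm:tame}.
\end{proof}

For the second part, we use additional coordinates to forbid unwanted dependences.
Let $f\colon E\to\K^\Lambda$ and let $\cR$ be a set of subsets of~$E$.
A set is \emph{$(f,\cR)$-independent} if it does not contain the support of any non-zero thin dependence of~$f$ whose support has finite intersection with every $R\in\cR$.

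\begin{lemma}\label{lem:double}
    Assume that the $(f,\cR)$-independent sets form a matroid~$M$.
    Then there is a thin sums matroid $M'$ over~$\K$ on $E\times\{1,2\}$, with coordinate set $\Lambda\sqcup E\sqcup\cR$, that has a minor isomorphic to~$M$ and whose forests have the same nullities as those of~$M$.
\end{lemma}

\begin{proof}
    Let $u_e$ be the vector that is $1$ at the coordinate~$e$ and at each $R\in\cR$ containing~$e$, and $0$ elsewhere.
    Set $f'(e,1):=f(e)+u_e$ and $f'(e,2):=-u_e$.
    In a thin dependence of~$f'$, the coordinate $e$ forces $(e,1)$ and $(e,2)$ to have a common value~$c(e)$.
    The coordinates in~$\cR$ then require exactly that the support of~$c$ meets each $R\in\cR$ finitely, and those in~$\Lambda$ that $c$ is a thin dependence of~$f$.
    For $X\subseteq E\times\{1,2\}$, let $\hat X$ be the set of all $e\in E$ both of whose copies lie in~$X$.
    We have shown that $X$ is independent for~$f'$ if and only if $\hat X$ is independent in~$M$.

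    So $I\subseteq X$ is a maximal independent subset of~$X$ if and only if $\hat I$ is a base of~$\hat X$ and $I$ contains a copy of every element that has a copy in~$X$.
    This implies (IM).
    For (I3), let $I$ be a non-maximal and $B$ a maximal independent set.
    If some element has no copy in~$I$, then we add a copy of it from~$B$.
    Otherwise $\hat I$ is not a base of~$M$, so $\hat I+e$ is independent for some $e\in\hat B\sm\hat I$, and we add the missing copy of~$e$.
    Thus, $f'$ defines a matroid~$M'$.
    A set $X$ is a forest of~$M'$ if and only if $\hat X$ is a forest of~$M$, and the two sets have the same nullity.
    Contracting $E\times\{2\}$ in~$M'$ gives a copy of~$M$.
\end{proof}

For the rest of this section, let $\K$ be infinite.
Let $E$ be the set of all non-empty finite intervals of~$\N$, and let $V$ be the space of all finitely supported vectors in~$\K^\N$.
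For finite $H\subseteq\N$, we regard $\K^H$ as a subspace of~$V$.

We choose vectors $v_e\in\K^e$ for all $e\in E$ such that
\begin{equation}\label{eq:generic}
    \det\big(v_{e_p}(j_q)\big)_{p,q=1}^r\neq0\quad\text{for all distinct $e_1,\ldots,e_r$ and distinct $j_1\in e_1,\ldots,j_r\in e_r$.}
\end{equation}
This can be done along an enumeration of~$E$.
When we choose~$v_e$, only finitely many of these determinants involve just $e$ and earlier intervals.
Each of them is a linear form in~$v_e$, and this form is non-zero by~\eqref{eq:generic} for the earlier intervals.
As $\K$ is infinite, finitely many hyperplanes do not cover~$\K^e$.

\begin{obs}\label{obs:interval}
    Let $a\in\N\cup\{\infty\}$, and let $C\subseteq E$ be a finite set of intervals that start before~$a$.
    Assume that the restrictions to $[0,a)$ of the vectors $v_e$ with $e\in C$ form a minimal linearly dependent family.
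    Then $H:=[0,a)\cap\bigcup C$ is an interval, and these restrictions span~$\K^H$.
\end{obs}

\begin{proof}
    A gap in~$H$ would split the family into two parts with disjoint supports, contrary to its minimality.
    By~\eqref{eq:generic}, the sets $e\cap[0,a)$ with $e\in C$ have no system of distinct representatives.
    By Hall's theorem, some $C'\subseteq C$ covers fewer than $|C'|$ points of $[0,a)$.
    Minimality gives $C'=C$.
    So $|H|\leq|C|-1$, and $|C|-1$ is the rank of the family.
\end{proof}

We call $c\colon E\to\K$ \emph{bounded} if the intervals in its support have bounded size.
Then $\sum_{e}c(e)v_e\in\K^\N$ is defined, since each coordinate receives only finitely many non-zero terms.
If this sum is~$0$, then $c$ is a \emph{bounded dependence}.
We call a set \emph{independent} if it does not contain the support of any non-zero bounded dependence.
We call it \emph{linearly independent} if the corresponding vectors are.
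For finite sets the two notions agree.

For $X\subseteq E$, let $\langle X\rangle$ be the linear span of the $v_e$ with $e\in X$.
Let $[X]$ be the subspace of those vectors in~$V$ that equal $\sum_ec(e)v_e$ for some bounded $c$ with support in~$X$.
If $I$ is independent and $e\notin I$, then $I+e$ is dependent if and only if $v_e\in[I]$.
For bounded $c$ and $a\in\N$, set $\sigma_a(c):=\sum_{\min e<a}c(e)v_e$, which is a finite sum.
If the intervals in the support of~$c$ have size at most~$n$ and $v=\sum_ec(e)v_e$ lies in $\K^{[0,a)}$, then
\begin{equation}\label{eq:cut}
    \sigma_a(c)-v\in\K^{[a,a+n)}.
\end{equation}

Two lemmas will show that the independent sets form a nearly finitary matroid.

\begin{lemma}\label{lem:codim}
    Let $F\subseteq E$ be linearly independent but not independent.
    Then $\langle F\rangle$ has finite codimension in~$V$, and the bounded dependences with support in~$F$ form a finite-dimensional space.
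\end{lemma}

\begin{proof}
    Let $C\subseteq F$ be the support of a non-zero bounded dependence, with intervals of size at most~$n$.
    Fix $x\in C$, set $b:=\min x$ and let $a>b$.
    The restrictions to $[0,a)$ of the $v_e$ with $e\in C$ and $\min e<a$ satisfy a linear relation that involves~$x$.
    So $x$ lies in a minimal dependent subfamily.
    Let $H$ be the interval that Observation~\ref{obs:interval} gives for this subfamily.
    It contains~$b$.
    It also contains $a-1$, as otherwise the unrestricted vectors would be linearly dependent.
    Hence $C$ has at least $a-b$ elements that are contained in $[0,a+n)$.
    Since this holds for all $a>b$, the codimension of $\langle C\rangle$ in~$V$ is at most $b+n$.

    It follows that $F\sm C$ is finite, so the intervals in~$F$ have size at most some~$m$.
    Let $W$ be a finite-dimensional space of bounded dependences with support in~$F$.
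    As $F$ is linearly independent, $\sigma_a$ is injective on~$W$ for large~$a$.
    Thus $\dim W\leq m$ by~\eqref{eq:cut}.
\end{proof}

\begin{lemma}\label{lem:substitute}
    If $X,Y\subseteq E$ satisfy $\langle Y\rangle\subseteq\langle X\rangle$, then $[Y]\subseteq[X]$.
\end{lemma}

\begin{proof}
    Let $v=\sum_yc(y)v_y\in V$, where the support of~$c$ consists of intervals in~$Y$ of size at most~$n$.
    For every $y\notin X$ in this support, choose a minimal linearly dependent set $C_y\subseteq X+y$ that contains~$y$.
    By Observation~\ref{obs:interval}, the set $H_y:=\bigcup C_y$ is an interval with $y\subseteq H_y$ and $\K^{H_y}\subseteq\langle X\rangle$.

    First assume that $|H_y|\geq n$ for infinitely many~$y$.
    These $y$ start arbitrarily late, so $\K^{[a,a+n)}\subseteq\langle X\rangle$ for arbitrarily large~$a$.
    As $\sigma_a(c)\in\langle X\rangle$, we obtain $v\in\langle X\rangle$ from~\eqref{eq:cut}.

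    Otherwise, the intervals $H_y$ have bounded size, and so every natural number lies in~$H_y$ for only finitely many~$y$.
    Then we can replace each of these $v_y$ by its expression in terms of $C_y-y$.
    This results in a bounded function with support in~$X$ and sum~$v$.
\end{proof}

It remains to put these pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:thin}\,\ref{itm:thin:2}]
    We first show that the independent subsets of~$E$ form a matroid~$M$.

    For (IM), let $I\subseteq X$ with $I$ independent.
    Extend $I$ to a maximal linearly independent subset $F$ of~$X$.
    By Lemma~\ref{lem:codim}, the bounded dependences with support in~$F$ form a finite-dimensional space, and no non-zero one vanishes on $F\sm I$.
    So there is a finite set $S\subseteq F\sm I$ such that $F\sm S$ is independent.
    If we choose $S$ minimal, then $v_s\in[F\sm S]$ for all $s\in S$.
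    Hence $\langle X\rangle=\langle F\rangle\subseteq[F\sm S]$, and $F\sm S$ is a maximal independent subset of~$X$.

    For (I3), let $I$ be independent, let $B$ be a maximal independent set, and assume that no element of $B\sm I$ can be added to~$I$.
    Then $\langle B\rangle\subseteq[I]$.
    If $v_b\notin\langle I\rangle$ for some $b\in B$, then $\langle I\rangle$ has finite codimension in~$V$, by Lemma~\ref{lem:codim} applied to $I+b$.
    So in any case there is a finite set $B_0\subseteq B$ with $\langle B\rangle\subseteq\langle I\cup B_0\rangle$.
    Lemma~\ref{lem:substitute} yields $[B]\subseteq[I\cup B_0]=[I]$.
    As $B$ is maximal, $[B]$ contains all vectors~$v_e$.
    Thus $I$ is maximal, too.

    The forests of~$M$ are the linearly independent sets, so our proof of (IM) shows that $M$ is nearly finitary.
    For $n\geq1$, let $B_n$ be the set of all intervals of size $n+1$, and set $S_n:=\{\{0\},\ldots,\{n-1\}\}$.
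    By~\eqref{eq:generic}, the support of each $v_e$ is all of~$e$.
    The intervals in $B_n\cup S_n$ have distinct maxima, so $B_n\cup S_n$ is a forest.
    Every natural number is the minimum of exactly one interval in~$B_n$.
    Solving for the coefficients one after the other, we thus see that $[B_n]=V$.
    Hence $\nu(B_n\cup S_n)\geq n$, and $M$ is not $k$-nearly finitary for any~$k$.

    Finally, let $\cG$ be a set of $\fb$ non-decreasing functions $\N\to\N$ that are not all eventually dominated by one function.
    For $g\in\cG$, set $R_g:=\{e\in E\mid\min e\leq g(|e|)\}$.
    A set of intervals of bounded size meets each $R_g$ finitely.
    If $C\subseteq E$ contains arbitrarily large intervals, then we choose $e_n\in C$ with $|e_n|\geq n$ for all $n\in\N$.
    Some $g\in\cG$ satisfies $\min e_n\leq g(n)\leq g(|e_n|)$ for infinitely many~$n$, and then $C\cap R_g$ is infinite.
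    So the independent sets of~$M$ are the $(f,\cR)$-independent sets for $f(e):=v_e$ and $\cR:=\{R_g\mid g\in\cG\}$.
    Lemma~\ref{lem:double} now gives a thin sums matroid as required, with at most $\fb$ coordinates and, by~\ref{itm:thin:1}, no fewer.
\end{proof}

\section{On thin sums matroids over finite fields}
\label{sec:finite}

By Theorem~\ref{thm:tame}, the matroids from Theorem~\ref{thm:thin}\,\ref{itm:thin:2} are not tame.
The first thin sums matroid that is not tame was found by Bowler and Carmesin~\cite{BCwild}, and it was asked in~\cite[Problem 3.4]{OP} whether all thin sums matroids over the field with two elements are tame.
A positive answer would give them the Halin property by Theorem~\ref{thm:tame}.
However, Lemma~\ref{lem:double} leads to a counterexample.

\begin{theorem}\label{thm:wild}
    Over every field there is a countable nearly finitary thin sums matroid with countably many coordinates that is not tame.
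\end{theorem}

\begin{proof}
    Let $G$ be the graph that consists of two disjoint rays $a_0a_1\ldots$ and $b_0b_1\ldots$, the \emph{rails}, together with the set $R$ of all edges $a_ib_{i+1}$ and $b_ia_{i+1}$.
    Orient its edges arbitrarily, and let $f(e)\in\K^{V(G)}$ be $1$ at the head of~$e$, $-1$ at its tail and $0$ elsewhere.
    A set of edges is $(f,\{R\})$-independent if and only if it contains no cycle and no double ray with only finitely many edges in~$R$.
    Such a double ray has a tail in each rail.
    We regard edge sets as spanning subgraphs, and call them \emph{full} if they contain tails of both rails.
    So the independent sets are the acyclic sets that either are not full or have these two tails in different components.
    The maximal ones are the spanning trees that are not full and the full independent sets with exactly two components.

    For (IM), let $I\subseteq X$ with $I$ independent, and extend $I$ to a maximal acyclic subset $F$ of~$X$.
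    If $F$ is dependent, then it contains exactly one double ray with a tail in each rail.
    Deleting from~$F$ an edge of this double ray that is not in~$I$ leaves a maximal independent subset of~$X$.

    For (I3), let $I$ be a non-maximal and $B$ a maximal independent set.
    If $I$ is full, then it has a third component, which is finite.
    As all components of~$B$ are infinite, some edge of~$B$ leaves this component, and we can add that edge to~$I$.
    If $I$ is not full, then it is disconnected, and we can add any edge of~$B$ between two of its components.
    Suppose that there is no such edge.
    Then $B$ has two components, and their vertex sets are those of the components of~$I$.
    One of these sets contains almost all~$a_i$ and the other almost all~$b_i$, so almost all edges in~$R$ run between them.
    Since both sets are connected in~$I$, it follows that $I$ is full, a contradiction.

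    Thus, we obtain a matroid~$M$, which is $1$-nearly finitary by our proof of (IM).
    The set $R$ forms two disjoint rays that cover~$V(G)$, and every rail edge $e$ joins these two rays.
    So $R+e$ is a base for each such~$e$, and the rail edges form a cocircuit.
    It has infinite intersection with the circuit formed by the double ray $\ldots a_2a_1a_0b_1b_2\ldots$.
    Hence $M$ is not tame.
    As minors of tame matroids are tame, Lemma~\ref{lem:double} completes the proof.
\end{proof}

In particular, Theorem~\ref{thm:thin}\,\ref{itm:thin:1} applies, over every field, to nearly finitary matroids that Theorem~\ref{thm:tame} does not cover.
Our proof of Theorem~\ref{thm:thin}\,\ref{itm:thin:2} needs an infinite field for~\eqref{eq:generic}, and we do not know whether this can be avoided.

\begin{problem}
    Does every thin sums matroid over a finite field have the Halin property?
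\end{problem}

\begin{thebibliography}{99}

\bibitem{AB}
S.~H. Afzali Borujeni and N.~Bowler, \emph{Thin sums matroids and duality}, Adv. Math. \textbf{271} (2015), 1--29.

\bibitem{ALM}
S.~H. Afzali Borujeni, H.-F. Law, and M.~M\"uller, \emph{Finitary and cofinitary gammoids}, Discrete Appl. Math. \textbf{209} (2016), 2--10.

\bibitem{ACFunion}
E.~Aigner-Horev, J.~Carmesin, and J.-O. Fr\"ohlich, \emph{Infinite matroid union}, arXiv:1111.0602.

\bibitem{ACFinter}
E.~Aigner-Horev, J.~Carmesin, and J.-O. Fr\"ohlich, \emph{On the intersection of infinite matroids}, Discrete Math. \textbf{341} (2018), 1582--1596. Section numbers refer to arXiv:1111.0606.

\bibitem{Bean}
D.~W.~T. Bean, \emph{A connected finitary co-finitary matroid is finite}, Congr. Numer. \textbf{17} (1976), 115--119.

\bibitem{BCgames}
N.~Bowler and J.~Carmesin, \emph{Infinite matroids and determinacy of games}, arXiv:1301.5980.

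\bibitem{BCwild}
N.~Bowler and J.~Carmesin, \emph{Matroids with an infinite circuit-cocircuit intersection}, J. Combin. Theory Ser. B \textbf{107} (2014), 78--91.

\bibitem{Ubiq1}
N.~Bowler, C.~Elbracht, J.~Erde, J.~P. Gollin, K.~Heuer, M.~Pitz, and M.~Teegen, \emph{Ubiquity in graphs I: Topological ubiquity of trees}, arXiv:1806.04008.

\bibitem{BD}
H.~Bruhn and R.~Diestel, \emph{Infinite matroids in graphs}, Discrete Math. \textbf{311} (2011), 1461--1471.

\bibitem{Axioms}
H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh, and P.~Wollan, \emph{Axioms for infinite matroids}, Adv. Math. \textbf{239} (2013), 18--46.

\bibitem{Cofin}
\emph{Cofinitary nearly finitary matroids are $l$-nearly finitary for some $l\in\N$}, manuscript, Universit\"at Hamburg, \url{https://www.math.uni-hamburg.de/spag/dm/papers/Halin_for_matroids.pdf}.

\bibitem{Halin65}
R.~Halin, \emph{\"Uber die Maximalzahl fremder unendlicher Wege in Graphen}, Math. Nachr. \textbf{30} (1965), 63--85.

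\bibitem{HH26}
M.~Hamann and K.~Heuer, \emph{On ubiquity problems in infinite digraphs}, arXiv:2602.22912.

\bibitem{LV}
M.~Las Vergnas, \emph{Sur la dualit\'e en th\'eorie des matro\"{\i}des}, Th\'eorie des Matro\"{\i}des, Lecture Notes in Math. \textbf{211}, Springer, 1971, 67--85.

\bibitem{OP}
\emph{Open problems about infinite matroids -- day III}, problem list, Universit\"at Hamburg, \url{https://www.math.uni-hamburg.de/home/bowler/OP3.pdf}.

\bibitem{Schrijver}
A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{TamThesis}
P.~Tam, \emph{Nearly finitary matroids}, Ph.D. thesis, arXiv:1906.04871.

\bibitem{Tam24}
P.~Tam, \emph{A nearly finitary matroid that is not $k$-nearly finitary}, arXiv:2404.04721.

\end{thebibliography}

\end{document}
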